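\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\m{\mathfrak m}
\newcommand\udot{^{\bullet}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Polynomiality of the K-theoretic Fulton class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Summary}
Let $M$ be a nonempty complex quasi-projective scheme, cut out of a smooth variety $A$ by an ideal sheaf $I$. Its projectivised normal cone is
\[
q\colon\ P\ :=\ \Proj\bigoplus\nolimits_{n\ge0}I^n/I^{n+1}\ \longrightarrow\ M.
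\]
Thomas \cite{Th} introduced the power series
\begin{equation}\label{def}
\Lambda_M\ :=\ \Big(\sum_{k\ge0}(-t)^k\big[\Omega^k_A|_M\big]\Big)\cdot\Big(\sum_{n\ge0}t^n\big[I^n/I^{n+1}\big]\Big)\ \in\ K_0(M)[\![t]\!]
\end{equation}
as a counterpart in K-theory of Fulton's Chern class \cite[Example 4.2.6]{Fu}. We give a short proof of the following.

\begin{thm*}
The series $\Lambda_M$ does not depend on $A$, and it is a polynomial $\sum_i(-1)^i\Lambda^i_Mt^i$. For smooth $M$ the classes $\Lambda^i_M$ are the $[\Omega^i_M]$.

The degree of $\Lambda_M$ is exactly $\dim A+\rho$, where $\rho$ is the largest integer\footnote{Throughout, $I^n/I^{n+1}$ means $0$ when $n<0$.} $n$ such that $[I^n/I^{n+1}]\ne[Rq_*\cO_P(n)]$ in $K_0(M)$.
\end{thm*}

This is the main theorem \cite[Theorem 2.3]{Th} with one clause changed. There the degree is asserted to be at most the embedding dimension $d$ of $M$, that is, the least possible $\dim A$. \emph{We do not prove that bound, because it is false.} Take
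\begin{equation}\label{fat}
M\ =\ \Spec\,\C[x,y]\big/(x^4,\,x^3y,\,xy^3,\,y^4)\ \subset\ \C^2,
\end{equation}
so that $d=2$ and length identifies $K_0(M)$ with $\Z$. Here $I$ has colength $11$, while $I^n=(x,y)^{4n}$ for $n\ge2$. Hence
\[
\Lambda_M\ =\ (1-t)^2\big(11+25t+42t^2+58t^3+74t^4+\cdots\big)\ =\ 11+3t+3t^2-t^3.
\]
In Section \ref{degree} we show that no function of $d$ bounds the degree, and that the asserted bound does hold for local complete intersections. The formula of \cite{Th} for the virtual structure sheaf is unaffected; see Section \ref{virtual}.\medskip

The reason for polynomiality is quickly told. For $n\gg0$, Serre's theorem makes the coefficient of $t^n$ in \eqref{def} the pushdown from $P$ of
\[
[\cO_P(n)]\cdot\sum\nolimits_k(-1)^k\big[\Lambda^k\big(q^*\Omega_A|_M\otimes\cO_P(-1)\big)\big].
\]
The sum is the K-theoretic Euler class of a bundle of rank $\dim A>\dim P$. So the product is zero, by a brief induction on dimension (Lemma \ref{euler}).

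The only earlier proof we know is the one in \cite{Th}, and the idea of exploiting $\dim A>\dim P$ comes from there. That proof works equivariantly on the affine cone and represents the Euler class by explicit complexes. This takes an ample twist, an expansion in powers of a divisor, transverse choices of divisors, general sections, and a study of the cohomology of generalised Koszul complexes. Taking one coefficient at a time on $P$ removes all of these steps. For independence of $A$ we keep the argument of Fulton and Thomas, and include its details so that the proof is complete.

\section{The Fulton class, one coefficient at a time}\label{main}
We write $K_0(X)$ for the Grothendieck group of coherent sheaves on a quasi-projective scheme $X$. Vector bundles act on it by tensor product. A projective morphism $f$ gives a pushdown $f_*=\sum(-1)^iR^if_*$ on $K_0$, which satisfies the projection formula. Varieties are reduced and irreducible. For a vector bundle $E$ put
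\[
\Lambda\udot(tE):=\sum\nolimits_k(-t)^k[\Lambda^kE],\qquad\Lambda\udot E:=\sum\nolimits_k(-1)^k[\Lambda^kE].
\]
Both are multiplicative in short exact sequences, and the Koszul complex shows that $\Lambda\udot(tE)$ is inverse to $\sum_jt^j[\Sym^jE]$. For a graded $\cO_M$-algebra $S$ with coherent pieces put $H(S):=\sum_nt^n[S_n]$.

We use two textbook facts.
\begin{enumerate}
\item[(a)] The group $K_0(X)$ is generated by the classes $[\cO_V]$ of closed subvarieties \cite[Example 15.1.5]{Fu}. In particular, on a variety, a class of generic rank zero is pushed forward from a closed subscheme of smaller dimension.
\item[(b)] (Serre) For $n\gg0$ the sheaf $\cO_P(n)$ has direct image $I^n/I^{n+1}$ on $M$ and no higher direct images \cite[Th\'eor\`emes 2.2.1, 2.3.1]{EGA}.
\end{enumerate}
By (b) the differences
\[
\delta_n\ :=\ [I^n/I^{n+1}]-q_*[\cO_P(n)]\ \in\ K_0(M),\qquad n\in\Z,
\]
vanish for $n\gg0$.

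\begin{thm}\label{thm}
The series $\Lambda_M$ is a polynomial of degree exactly $\dim A+\rho$, where $\rho=\max\{n:\delta_n\ne0\}$. It does not depend on $A$, and it equals $\sum_i(-t)^i[\Omega^i_M]$ if $M$ is smooth.
\end{thm}

Polynomiality rests on the next lemma. It is a case of the classical compatibility of Chern classes with the filtration by dimension of support \cite[Expos\'e X]{SGA}, but it can be proved directly from (a).

\begin{lem}\label{euler}
If $E$ is a vector bundle on $X$ with $\rk E>\dim X$, then $\Lambda\udot E\cdot\alpha=0$ for all $\alpha\in K_0(X)$.
\end{lem}

\begin{proof}
Induct on $\dim X$, starting from the empty scheme. By (a) we may assume that $X$ is a variety and $\alpha=[\cO_X]$. Choose a section of the bundle of lines $\PP(E)\to X$ over a dense open set, and let $Y$ be its closure. Then $f\colon Y\to X$ is projective and birational, and on $Y$ there is an exact sequence of bundles
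\[
0\longrightarrow L\longrightarrow f^*E\longrightarrow Q\longrightarrow0,\qquad\rk L=1.
\]
The class $[\cO_X]-f_*[\cO_Y]$ has rank zero, so $\Lambda\udot E$ kills it by (a) and induction. Therefore
\[
\Lambda\udot E\cdot[\cO_X]\ =\ \Lambda\udot E\cdot f_*[\cO_Y]\ =\ f_*\Big(\Lambda\udot Q\cdot\big([\cO_Y]-[L]\big)\Big).
\]
As $[\cO_Y]-[L]$ has rank zero and $\rk Q>\dim Y-1$, this vanishes for the same reason.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}: polynomiality and degree]
Let $a=\dim A$. Since $P$ is the exceptional divisor of the blow up of $A$ along $M$, it is empty or has dimension $a-1$. So Lemma \ref{euler} applies to the rank $a$ bundle $E=q^*\Omega_A|_M\otimes\cO_P(-1)$ and to $\alpha=[\cO_P(n)]$. Pushing down to $M$ gives
\[
\sum_{k=0}^a(-1)^k\big[\Omega^k_A|_M\big]\cdot q_*[\cO_P(n-k)]\ =\ 0\qquad\text{for all }n\in\Z.
\]
Subtracting this from the coefficient of $t^n$ in \eqref{def}, we find that the coefficient equals
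\begin{equation}\label{coeff}
\sum_{k=0}^a(-1)^k\big[\Omega^k_A|_M\big]\cdot\delta_{n-k}.
\end{equation}
This is zero for $n\gg0$, so $\Lambda_M$ is a polynomial.

Its constant term $[\cO_M]$ is nonzero, having positive length at a generic point of $M$. So some $\delta_n$ is nonzero and $\rho$ is defined. For $n>a+\rho$ the sum \eqref{coeff} vanishes. For $n=a+\rho$ it is $(-1)^a[\Omega^a_A|_M]\cdot\delta_\rho$, which is nonzero because $\Omega^a_A$ is a line bundle.
\end{proof}

To compare two embeddings we follow \cite[Example 4.2.6]{Fu} and \cite{Th} and pass to their product.

\begin{lem}\label{cones}
Let $S\subset S'$ be graded algebras with $S_0=S'_0=\cO_M$, each generated by its coherent degree one piece. Suppose that, locally on $M$, $S'$ is a polynomial ring $S[y_1,\dots,y_b]$ with $\deg y_i=1$. Then $F:=S'_1/S_1$ is a vector bundle and $H(S)=\Lambda\udot(tF)\cdot H(S')$.
\end{lem}

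\begin{proof}
The $y_i$ give a local basis of $F$. Filter $S'_n$ by the subsheaves $S_{n-j}\cdot S'_j$ for $0\le j\le n$. Locally the $j$th consists of the elements of degree $\le j$ in the $y_i$, so multiplication identifies the $j$th quotient with $S_{n-j}\otimes\Sym^jF$. Thus $H(S')=\sum_jt^j[\Sym^jF]\cdot H(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}: independence and the smooth case]
Let $M\subset B$ be a second embedding in a smooth variety, and let $J$ be the ideal of the diagonal copy of $M$ in $A\times B$. Projection to $A$ gives a map
\[
S:=\bigoplus I^n/I^{n+1}\ \longrightarrow\ S':=\bigoplus J^n/J^{n+1}.
\]
Near a point of $M$ take \'etale coordinates $z_1,\dots,z_b$ on $B$. Extend each $z_i|_M$ to a function $w_i$ on $A$, and set $y_i:=z_i-w_i\in J$. Near our point the map $(\mathrm{pr}_A,y)$ from $A\times B$ to $A\times\C^b$ is \'etale and takes $M$ isomorphically to $M\times\{0\}$. It therefore identifies their formal neighbourhoods, so locally $S'=S[y_1,\dots,y_b]$.

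Differentiation along $B$ is a globally defined map $J/J^2\to\Omega_B|_M$ which kills $S_1$ and sends $y_i$ to $dz_i$. Hence $S'_1/S_1\cong\Omega_B|_M$, and Lemma \ref{cones} gives
\[
\Lambda\udot(t\Omega_A|_M)\cdot H(S)\ =\ \Lambda\udot(t\Omega_A|_M)\cdot\Lambda\udot(t\Omega_B|_M)\cdot H(S').
\]
The left side is \eqref{def} and the right side is symmetric in $A$ and $B$. This proves independence.

If $M$ is smooth, each connected component can serve as its own ambient space. Then $I=0$ and \eqref{def} reads $\sum_i(-t)^i[\Omega^i_M]$.
\end{proof}

\section{Degree and embedding dimension}\label{degree}
Let $d$ be the embedding dimension of $M$, and choose $A$ of dimension $d$. By Theorem \ref{thm}, the bound $\deg\Lambda_M\le d$ holds if and only if $\delta_n=0$ for all $n\ge1$.

When $M$ is a fat point, $\delta_n$ is the difference between the Hilbert function and the Hilbert polynomial of $\bigoplus I^n/I^{n+1}$. This is the subject of the Grothendieck--Serre formula, surveyed in \cite{MSV}. In that case our degree formula is the familiar relation between the postulation number and the numerator of the Hilbert series \cite[Section 4.1]{BH}. So one should look at ideals whose Hilbert functions are slow to become polynomial. The ideal in \eqref{fat} and its Hilbert series are well known in commutative algebra, in connection with the Ratliff--Rush filtration (see \cite{RV} for that theory); we claim only the application to $\Lambda_M$. It is the case $r=3$ of the following.

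\begin{prop}\label{counter}
For $r\ge3$ let $M\subset\C^2$ have ideal $I=(x,y)\cdot(x^r,y^r)$. Then $M$ has embedding dimension $2$, and $\deg\Lambda_M=r$.
\end{prop}

\begin{proof}
Put $\m=(x,y)$ and $s=r+1$. As $I\subset\m^2$, the Zariski tangent space of $M$ is two dimensional, so $d=2$.

The ideal $I^n$ is generated by the monomials of degree $sn$ in which $y$ has exponent $i+rj$ with $0\le i,j\le n$. If $n=0$ or $n\ge r-1$ these exponents fill $\{0,\dots,sn\}$. If $1\le n\le r-2$ they miss $r-1$. So $e_n:=\dim_\C\m^{sn}/I^n$ is nonzero precisely for $1\le n\le r-2$. Since $I^n$ has colength $\binom{sn+1}2+e_n$,
\[
\dim_\C I^n/I^{n+1}\ =\ s^2n+\binom{s+1}2+e_{n+1}-e_n.
\]
Identify $K_0(M)$ with $\Z$ by length. Multiplying the generating series of these numbers by $\Lambda\udot(t\Omega_{\C^2}|_M)=(1-t)^2$ gives
\[
\Lambda_M\ =\ \binom{s+1}2+\binom s2\,t+(1-t)^3\sum_{n=1}^{r-2}e_nt^{n-1},
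\]
whose leading term is $-e_{r-2}\,t^r$.
\end{proof}

\noindent\textbf{Remark.} The argument in \cite{Th} produces sections of a rank $d$ bundle on the normal cone which are independent away from the zero section. It then takes their degeneracy locus to be the zero section \emph{as a scheme}. For a single section this would make $I/I^2$ locally generated by $d$ elements, whereas in \eqref{fat} it needs four. The equality holds only for the underlying sets. That confines the Koszul cohomology to finitely many weights, but not to weights at most $d$.

The Remark after \cite[Theorem 2.3]{Th} asks whether the largest dimension of a Zariski tangent space bounds the degree. Proposition \ref{counter} shows that it does not.\medskip

For local complete intersections the bound is true, in a sharper form.

\begin{prop}
If $M$ is a local complete intersection then $\deg\Lambda_M=\dim M$.
\end{prop}

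\begin{proof}
We may assume that $M$ is connected, and choose $A$ so that $M$ has codimension $c\ge1$. Then $I/I^2$ is locally free of rank $c$, we have $I^n/I^{n+1}=\Sym^n(I/I^2)$, and $q$ is a $\PP^{c-1}$-bundle. So $Rq_*\cO_P(n)$ is $I^n/I^{n+1}$ for $n>-c$, and is a shifted line bundle for $n=-c$. Thus $\rho=-c$, and Theorem \ref{thm} gives degree $\dim A-c$.
\end{proof}

\section{The virtual structure sheaf}\label{virtual}
The application of $\Lambda_M$ in \cite{Th} is a K-theoretic version of Siebert's formula \cite{Sie} for the virtual cycle. We recall Thomas's argument, to confirm that it needs no bound on the degree.

Let $E\udot=\{E^{-1}\to E^0\}\to\LL_M$ be a perfect obstruction theory, and write $E_i=(E^{-i})^*$. Behrend and Fantechi \cite{BF} attach to it a cone $C=\Spec S\subset E_1$ and the class
\[
\cO_M^{\mathrm{vir}}\ =\ \sum\nolimits_i(-1)^i\big[\Tor_i^{\cO_{E_1}}(\cO_C,\cO_M)\big]\ \in\ K_0(M).
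\]

\begin{thm}[{\cite[Theorem 4.2]{Th}}]
The series $\Lambda\udot(tE^{-1})\cdot\Lambda\udot(tE^0)^{-1}\cdot\Lambda_M$ is a polynomial, and its value at $t=1$ is $\cO_M^{\mathrm{vir}}$.
\end{thm}

\begin{proof}
Neither the series nor $\cO_M^{\mathrm{vir}}$ changes if $E\udot$ is replaced by a quasi-isomorphic two term complex of bundles. After such a replacement, \cite[proof of Proposition 4.4]{Sie} provides an exact sequence of cones
\[
0\longrightarrow T_A|_M\longrightarrow C_MA\oplus E_0\longrightarrow C\longrightarrow0,
\]
where $C_MA$ is the normal cone. By the definition of exactness \cite[Example 4.1.6]{Fu}, Lemma \ref{cones} applies to $S$ and $S'=\big(\bigoplus I^n/I^{n+1}\big)\otimes\Sym E^0$, with $F=\Omega_A|_M$. It gives $H(S)=\Lambda\udot(tE^0)^{-1}\cdot\Lambda_M$.

So the series in question is $\Lambda\udot(tE^{-1})\cdot H(S)$, the graded Euler characteristic of the Koszul complex with terms $\Lambda^kE^{-1}\otimes S$. The homology sheaves of this complex are the $\Tor_i^{\cO_{E_1}}(\cO_C,\cO_M)$. They are coherent on $M$, so they occupy finitely many degrees, and setting $t=1$ forgets their grading.
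\end{proof}

\end{document}
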